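\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Vortex multiplication in the Ginzburg-Landau dynamics of a buckling Coulomb crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We count the vortices produced by a slow, weakly damped quench in the inertial Ginzburg-Landau theory of a buckling planar Coulomb crystal. Quantitative versions of Kibble-Zurek theory identify the defects with the zeros of a Gaussian field. We prove that, in the limit of weak noise, this count is exceeded by a large factor within one oscillation of the order parameter. When the buckling amplitude peaks for the second time, every original vortex has tripled its winding number, and new vortices have appeared at explicitly determined positions. The vortex density is then at least $3+\nu$ times the Gaussian value, where $\nu\geq1$ is an explicit function of one friction parameter. At the third peak the factor exceeds $8.3$. If the friction is held fixed in Kibble-Zurek units, each vortex gives rise to at least five vortices at the second peak and thirteen at the third. The defect number therefore does not decrease monotonically after freeze-out.
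\end{abstract}

\maketitle

\section{Introduction}

Crystals of laser-cooled ions allow a symmetry breaking transition to be crossed at a chosen rate and with adjustable friction. Experiments on ion chains have used this control to test the Kibble-Zurek (KZ) theory of defect formation \cite{Kibble,Zurek,Pyka,Ulm}. A planar crystal has an analogous transition, in which one layer buckles into three \cite{Dubin,Mitchell}. Its order parameter is a complex field with a six-fold anisotropy \cite{Podolsky}, so its point defects are vortices.

Arnold and Nigmatullin \cite{AN} simulated quenches through this transition and measured the vortex number as a function of quench time and friction. Following Ref.~\cite{Jelic}, they interpreted the data as KZ freeze-out followed by coarsening, a picture in which the number of defects can only fall once they have formed.

The sharpest analytical predictions for the number formed come from solving the linearized dynamics and counting the zeros of the resulting Gaussian field \cite{Halperin,LiuMazenko}. This gives prefactors and logarithmic corrections \cite{MoroLythe,Chesler}. For an overdamped real field with small random initial data, the identification of defects with Gaussian zeros is a theorem \cite{HLR}. A recent analysis by Suzuki and Zurek, which includes inertia, also finds that the defect pattern is set near the freeze-out time \cite{SuzukiZurek}.

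Simulations show that inertia can add to this count. Digal, Sengupta and Srivastava found that vortex pairs appear where the field oscillates through zero, including near oscillating vortex cores \cite{Digal1,Digal2}. Oscillations of the defect number were seen after sudden quenches \cite{Antunes}. Moro and Lythe observed them after ramps in one dimension, attributed them to recrossing of the potential barrier, and estimated their period \cite{MoroLythe}. To our knowledge, the number, positions and charges of the additional defects have not been derived.

In this paper we derive them for the Ginzburg-Landau (GL) theory of the buckling transition, in the limit of weak noise. One might expect the effect to vanish in this limit, since the field becomes smooth on the scale of a vortex core and both the ramp and the friction prevent a uniform field from returning to zero. Instead, the vortex number is multiplied by at least four within one oscillation. The results concern the first oscillations of the field theory, and they do not address late-time coarsening.

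Section~\ref{sec:model} defines the model and states the result. Section~\ref{sec:defects} follows the nonlinear field through successive oscillations and finds the charges of its defects. Section~\ref{sec:KZ} derives the random field that seeds these oscillations and computes the vortex densities.

\section{Inertial Ginzburg-Landau model of the buckling transition}\label{sec:model}

The height of the ion at $\mathbf r_j$ is $\re[\psi e^{i\mathbf K\cdot\mathbf r_j}]$, where $\mathbf K$ is a corner of the Brillouin zone. Adding kinetic energy and a Langevin thermostat to the free energy of Refs.~\cite{Podolsky,AN} gives
\begin{align}
\psi_{tt}+\Gamma\psi_t={}&c^2\nabla^2\psi+(\omega_c^2-\omega_z^2)\psi-u|\psi|^2\psi\nonumber\\
&-u_6|\psi|^4\psi-w_6\bar\psi^5+\text{noise},
\end{align}
with $u>0$. The trap frequency is ramped according to $\omega_c^2-\omega_z^2=\Omega^2t/\tau_Q$. We measure time in units of the KZ time $\hat t=(\tau_Q/\Omega^2)^{1/3}$, length in units of $c\hat t$, and $\psi$ in units of $1/(\hat t\sqrt u)$. Then
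\begin{equation}
\psi_{tt}+\gamma\psi_t=\nabla^2\psi+t\psi-|\psi|^2\psi-\epsilon Q(\psi)+\zeta, \label{eq:GL}
\end{equation}
where $\gamma=\Gamma\hat t$, $\epsilon=(\Omega\tau_Q)^{-2/3}$, and $Q$ collects the quintic terms. We cut $Q$ off smoothly at $\epsilon|\psi|^2\sim1$, where the GL expansion ends, so that solutions exist for all times.

The field lives in a periodic square of side $L$, with $\psi=L^{-1}\sum_{\mathbf k}\psi_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$. The noise and the initial state contain the modes $k\le k_c$, which are independent circular Gaussians with
\begin{gather}
\langle\zeta_{\mathbf k}(t)\bar\zeta_{\mathbf k}(t')\rangle=2\gamma\Theta\,\delta(t-t'),\nonumber\\
\langle|\partial_t\psi_{\mathbf k}(t_0)|^2\rangle=(k^2-t_0)\langle|\psi_{\mathbf k}(t_0)|^2\rangle=\Theta .
\end{gather}
The ramp thus starts at $t_0\le-1$ in harmonic equilibrium at the scaled temperature $\Theta\propto T\tau_Q^{2/3}$.

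We consider any sequence of quenches for which $\Lambda=\ln(1/\Theta)\to\infty$, the friction $\gamma\ge0$ stays bounded, $k_c\geq1$, and
\begin{equation}
\ln(k_c|t_0|)=o(\Lambda),\quad \epsilon\Lambda^{5/3}\to0,\quad \Lambda\le L\le\Lambda^{C}. \label{eq:limit}
\end{equation}
Here and below $C$ denotes a constant that may change from line to line. Since $|t_0|\propto\tau_Q^{2/3}$ and $k_c\propto\tau_Q^{1/3}$, the first two conditions mean $\ln\tau_Q\ll\ln(1/T)\ll\tau_Q^{2/5}$ in microscopic units.

The field first saturates at a time $t_1=\lambda^2$, when its growth rate is $\lambda\simeq(3\Lambda/4)^{1/3}$ and its correlation length is $\ell=2\sqrt\lambda$. The precise definition of $\lambda$ is Eq.~(\ref{eq:lambda}). Put
\begin{equation}
\kappa=6+4\gamma\lambda^2,\qquad \delta=\frac{\kappa}{4\lambda^3},\qquad S=\ln\frac1\delta .
\end{equation}
Then $\delta=O(1/\lambda)$ and $S$ is of order $\ln\lambda$. After saturating, the field falls back almost to zero and grows again. We call each excursion a bounce, and observe the later bounces at
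\begin{equation}
t_n=t_1+\lambda^{-1}\left[(n-1)S+\tfrac12\ln\kappa\right],\qquad n\ge2 .
\end{equation}
Friction enters through $g=\lim\gamma\lambda^2\in[0,\infty]$, which we assume exists. Every fixed $\gamma>0$ corresponds to $g=\infty$.

Fix a disc $\mathcal D$ in the scaled coordinate $\mathbf X=\mathbf x/\ell$. The vortex number $N(t)$ is the supremum of $\sum_j|q_j|$ over finite families of disjoint regions in $\mathcal D$ with $\psi\neq0$ on their boundaries, where $q_j$ is the winding number of $\psi$ along the boundary of the $j$th region. If all zeros of $\psi$ are simple, $N$ is their number.

Finally, let $\Phi(\mathbf X)$ be the circular complex Gaussian field with covariance $e^{-|\mathbf X-\mathbf X'|^2/2}$, and let $Z_1$ be the number of its zeros in $\mathcal D$.

\medskip
\noindent\textbf{Main result.} \emph{The solutions of Eq.~(\ref{eq:GL}) and the field $\Phi$ can be realized on one probability space so that, with probability tending to one,}
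\begin{equation}
N(t_1)=Z_1,\qquad N(t_2)\ge Z_2,\qquad N(t_3)\ge Z_3, \label{eq:main}
\end{equation}
\emph{where $Z_2$ and $Z_3$ are functions of $\Phi$ with the following properties.}

\emph{(i) Let $g<\infty$. At $t_2$ every zero of $\Phi$ carries three times its original charge, and there is a new unit vortex at every solution of}
\begin{equation}
\nabla^2\ln\Phi=6+4g. \label{eq:new}
\end{equation}
\emph{The mean counts are}
\begin{equation}
\frac{\langle Z_2\rangle}{\langle Z_1\rangle}=3+\nu,\qquad
\frac{\langle Z_3\rangle}{\langle Z_1\rangle}=3+4P+3\nu. \label{eq:factors}
\end{equation}
\emph{The constant $P\approx0.59$ is given by Eq.~(\ref{eq:P}). The function $\nu(g)$ is given by Eq.~(\ref{eq:nu}) and obeys}
\begin{equation}
2-\frac{2}{2+g}\le\nu\le2+\frac{C}{\sqrt{2+g}}. \label{eq:nubounds}
\end{equation}

\emph{(ii) Let $g=\infty$. At $t_2$ every vortex of charge $q$ has become a core of charge $3q$ with two satellites of charge $-q$. In this case $Z_2=5Z_1$ and $Z_3=13Z_1$.}
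\medskip

The first equality in Eq.~(\ref{eq:main}) is the familiar Gaussian count. It corresponds to the physical density
\begin{equation}
n_{\rm KZ}=\frac{1}{8\pi c^2\hat t^{\,2}\lambda}\propto\tau_Q^{-2/3}\Lambda^{-1/3}, \label{eq:nKZ}
\end{equation}
the two dimensional form of the law in Ref.~\cite{MoroLythe}. The new statements are those about $t_2$ and $t_3$. The additional vortices are spaced by at least of order $\delta^{-1/2}$ core radii, and the field around them is comparable to its equilibrium amplitude. They are therefore distinct from tightly bound thermal pairs.

\section{Topological defects of the bouncing field}\label{sec:defects}

Write $\psi=\lambda U$ and $t=t_1+s/\lambda$, and take spatial derivatives with respect to $\mathbf X$. Apart from the noise, Eq.~(\ref{eq:GL}) becomes
\begin{gather}
U_{ss}-U+|U|^2U=\delta F[U],\label{eq:U}\\
F[U]=d\,\nabla^2U+a(s+\bar s)U-bU_s+o(1)\,Q(U),\nonumber
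\end{gather}
with $d=1/\kappa$, $a=4/\kappa$ and $b=4\gamma\lambda^2/\kappa$, so that
\begin{equation}
\tfrac32a+b=1. \label{eq:ab}
\end{equation}
The coefficient of the quintic term is $O(\epsilon\lambda^5)$, which vanishes by Eq.~(\ref{eq:limit}). The constant $\bar s=O(S)$ allows us to shift the origin of $s$. We will also use the magnified coordinate $\sqrt\kappa\,\mathbf X$, which only changes $d$ to $1$. During times $|s|\le CS$ the integrated noise is smaller than every power of $\delta$, with probability tending to one, and is absorbed in the error terms below.

For $\delta=0$, Eq.~(\ref{eq:U}) has the separatrix solution
\begin{equation}
U_0(s;B)=\frac{Be^s}{1+|B|^2e^{2s}/8}=R(s+\alpha)e^{i\vartheta}, \label{eq:U0}
\end{equation}
where $R=\sqrt2\,\mathrm{sech}$ and $B(\mathbf X)=\sqrt8\,e^{\alpha+i\vartheta}$. It rises as $Be^s$ and decays as $8e^{-s}/\bar B$. The next bounce is determined by the small energy and angular momentum acquired during this one. This is the idea of the separatrix map \cite{Chirikov}, and a similar sensitivity governs the recurrence of rogue waves with weak loss \cite{Coppini}.

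In the next two statements, convergence is locally uniform on a given open set, together with sufficiently many spatial derivatives. Each application uses up a fixed finite number of derivatives.

\medskip
\noindent\emph{(A) Suppose $e^{-s_0}U$ and $e^{-s_0}U_s$ both converge to $B$ at a time $s_0\in[-CS,-S/2]$. Then $U=U_0+o(e^s)$ and $U_s=\partial_sU_0+o(e^s)$ for $s_0\le s\le0$. The function $B$ may have zeros.}

\medskip
\noindent\emph{(B) Suppose that at $s=-S/2$}
\begin{equation}
U=\sqrt\delta\,(B+A),\qquad U_s=\sqrt\delta\,(B-A), \label{eq:AB}
\end{equation}
\emph{where $A$ and $B$ converge and the limit of $B$ has no zeros. Then $U-U_0\to0$ for bounded $s$. At $s=S/2$ the form (\ref{eq:AB}) holds with new functions $A'$ and $B'$, which satisfy}
\begin{align}
A'&=8/\bar B+o(1),\label{eq:Aprime}\\
\bar A'B'&=\bar AB+\tfrac23\left[1+d\,\cL(\nabla^2\ln B)\right]+o(1).\label{eq:Bprime}
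\end{align}
\emph{Here $\cL(z)=z-2\bar z=-\re z+3i\,\im z$.}
\medskip

Both statements rest on one stability estimate. Let $V$ solve Eq.~(\ref{eq:U}) up to a residual $f$. Let $\|\cdot\|$ be the sum of the supremum norms of all derivatives up to order $m$, taken over a time slice of a backward light cone. The propagation speed is $\sqrt{\delta d}$, so these cones have width $O(\sqrt\delta\,S)\to0$. In particular, what happens inside a vortex core cannot affect the estimate outside it.

Multiplying $U-V$ by $e^{\delta bs/2}=1+o(1)$ removes the friction term. Denote the norm of this product by $\rho(s)$. The Poisson kernel of the two dimensional wave equation is positive and has total mass $s-s'$. Therefore, while $\rho\le1$ and $\|V\|\leq C$,
\begin{align}
\rho(s)\le{}&(1+s-s_0)\rho_0\nonumber\\
&+\int_{s_0}^s(s-s')\left[(1+\mu)\rho+C\|f\|\right]ds'.
\end{align}
Here $\mu=C(\delta S+\|V\|^2+\rho^2)$, and $\rho_0$ bounds the initial error and its first space and time derivatives. The right side, $y(s)$, satisfies $(y+y')'\le(1+\mu)(y+y')+C\|f\|$. Hence
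\begin{equation}
\rho(s)\le Ce^s\left[e^{-s_0}\rho_0+\int_{s_0}^se^{-s'}\|f\|\,ds'\right] \label{eq:stab}
\end{equation}
as long as $\int\mu\,ds$ stays bounded. In both applications $\|V\|\le Ce^{-|s|}$, and Eq.~(\ref{eq:stab}) gives $\sup\rho\to0$ and $\int\rho^2ds\to0$. By continuity the estimate holds on the whole interval. Integrating the equation once in $s$, with two more spatial derivatives, gives the same bound on $U_s-V_s$.

For (A), take $V=U_0$. Then $\|f\|\le C\delta Se^s$ and $\rho_0=o(e^{s_0})$, and the claim follows.

For (B), take $V=U_0+\delta Ae^{-s}$. Since $\delta e^{|s|}\le e^{-|s|}$ for $|s|\le S/2$, we have $\|f\|\le C\delta Se^{-|s|}$ and $\rho_0=O(\delta^{3/2})$. It follows that
\begin{equation}
U-U_0=O(\delta S^2e^{|s|}),\qquad U=O(S^2e^{-|s|}), \label{eq:crude}
\end{equation}
and likewise for the $s$ derivatives. To find $A'$, use the identity
\begin{equation}
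\partial_s\left[e^s(U-U_s)\right]=e^s\left(|U|^2U-\delta F\right).
\end{equation}
By Eq.~(\ref{eq:crude}), the bracket equals $16/\bar B+o(1)$ at $s=S/4$, and the right side integrates to $o(1)$ over $[S/4,S/2]$. At $s=S/2$ the bracket equals $2A'$. This proves Eq.~(\ref{eq:Aprime}).

To find $B'$, introduce $E=\frac12|U_s|^2-\frac12|U|^2+\frac14|U|^4$ and $J=\im(\bar UU_s)$. They obey
\begin{equation}
E_s=\delta\,\re(\bar U_sF),\qquad J_s=\delta\,\im(\bar UF). \label{eq:EJ}
\end{equation}
For data of the form (\ref{eq:AB}),
\begin{equation}
\tfrac12(iJ-E)=\delta\bar AB-\tfrac18|U|^4, \label{eq:EJAB}
\end{equation}
and the last term is $O(\delta^2S^8)$ at both ends of the interval. Replacing $U$ by $U_0$ in Eq.~(\ref{eq:EJ}) changes the time integrals by $O(\delta^2S^6)$. We have
\begin{align}
e^{-i\vartheta}\nabla^2U_0={}&R'\nabla^2\alpha+R''|\nabla\alpha|^2-R|\nabla\vartheta|^2\nonumber\\
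&+i\left(R\nabla^2\vartheta+2R'\nabla\alpha\cdot\nabla\vartheta\right).
\end{align}
The terms with $RR'$ and $R'R''$ integrate to zero, while $\int R^2=4$, $\int R'^2=4/3$ and $\int sRR'=-2$. The changes over one bounce are therefore
\begin{align}
\Delta E/\delta&=\tfrac43d\,\nabla^2\alpha-2a-\tfrac43b+o(1),\nonumber\\
\Delta J/\delta&=4d\,\nabla^2\vartheta+o(1).
\end{align}
Together with Eqs.~(\ref{eq:ab}) and (\ref{eq:EJAB}), this proves Eq.~(\ref{eq:Bprime}).

Statement (A) starts the iteration with $A_1=0$ and a seed $B_1$. Applying (B) repeatedly, we find that the $n$th bounce converges to $U_0(s;B_n)$, where
\begin{align}
B_{n+1}&=\tfrac1{12}B_nM_n,\nonumber\\
M_n&=n+d\,\cL\left(\nabla^2\ln(B_1\cdots B_n)\right). \label{eq:map}
\end{align}
For a real field this recursion has the form of the Toda lattice equation \cite{Toda}. Since $U_0$ has the phase of $B$, the winding number of $\psi$ at the $n$th bounce equals that of $B_n$ along every fixed contour on which $B_1,\dots,B_n$ do not vanish.

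We can now determine the charges. After a rotation or reflection of the plane, a simple zero has the linear part
\begin{equation}
\text{const}\times Z,\qquad Z=x+i\eta y,\qquad 0<\eta\le1 .
\end{equation}
We call $\eta$ its axis ratio.

\medskip
\noindent\emph{(C) Let $d>0$. Suppose $B_1,\dots,B_{n-1}$ do not vanish at a point, and $B_n$ has a simple zero there with charge $q$ and axis ratio $\eta<1$. Then $B_{n+1}$ has charge $3q$ at that point. The charge of $B_{n+2}$ is $7q$ if $\eta>\eta_c$ and $3q$ if $\eta<\eta_c$, where $\eta_c^2\approx0.130$.}
\medskip

We may take $q=1$. At a small distance $r$ from the zero, all the leading forms below have relative corrections $O(r)$, whose $j$th derivatives are $O(r^{1-j})$. These corrections do not change winding numbers on small circles. Since
\begin{equation}
\nabla^2\ln Z=-(1-\eta^2)/Z^2, \label{eq:lapZ}
\end{equation}
we obtain
\begin{equation}
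M_n\simeq d(1-\eta^2)\left(2\bar Z^{-2}-Z^{-2}\right).
\end{equation}
The first term has twice the modulus of the second, so $M_n$ winds $+2$ times. Thus $B_{n+1}$ has charge $3$.

At the next step, $B_1\cdots B_{n+1}$ is proportional to $Z^2M_n$, and hence to
\begin{equation}
\frac{2Z^2-\bar Z^2}{\bar Z^2}=\frac{(x+i\sigma\eta y)(x+i\eta y/\sigma)}{(x-i\eta y)^2},
\end{equation}
where $\sigma=3+2\sqrt2$. Apply Eq.~(\ref{eq:lapZ}) to each factor and put $z=i\eta y/x$. The Laplacian of the logarithm, $W$, is given by
\begin{align}
x^2W&=\frac{2(1-\eta^2)}{(1-z)^2}-\frac{1-\sigma^2\eta^2}{(1+\sigma z)^2}-\frac{1-\eta^2/\sigma^2}{(1+z/\sigma)^2}\nonumber\\
&=\frac{16\,p(z)}{(1-z)^2(1+6z+z^2)^2},
\end{align}
where
\begin{align}
p(z)={}&-2z^4+(5-\eta^2)z^3+4(1-\eta^2)z^2\nonumber\\
&+(1-5\eta^2)z+2\eta^2 .
\end{align}
So $W$ is a product of four linear forms $x(z-z_0)$ divided by six such forms. Each winds $+1$ times if $\re z_0<0$ and $-1$ times if $\re z_0>0$. The denominator winds $+2$ times.

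The polynomial $p$ has a purely imaginary root $i\sqrt Y$ exactly when
\begin{equation}
Y=\frac{1-5\eta^2}{5-\eta^2}>0,\qquad Y^2+2(1-\eta^2)Y-\eta^2=0. \label{eq:etac}
\end{equation}
The last expression decreases strictly from a positive to a negative value as $\eta^2$ goes from $0$ to $1/5$. There is thus one solution $\eta_c$, and substitution gives $0.130<\eta_c^2<0.131$.

At $\eta=1$ we have $p=-2(z-1)^3(z+1)$. By continuity, $W$ winds $-4$ times for all $\eta>\eta_c$. As $\eta\to0$, one root is close to $-2\eta^2$ and the others approach the roots of $2z^3-5z^2-4z-1$. One of these lies in $(3,4)$, so the remaining two have negative sum and positive product. Three roots are then in the left half-plane, and $W$ has zero winding for all $\eta<\eta_c$. The invertible map $\cL$ reverses orientation, so $M_{n+1}$ winds $4$ or $0$ times in the two cases. This proves (C).

\section{Kibble-Zurek density and its multiplication}\label{sec:KZ}

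We now show that the quench supplies the seed $B_1=\Phi$. The Airy function solution of the linear problem follows Ref.~\cite{MoroLythe}. We need it with the following error control.

\medskip
\noindent\emph{(D) Fix a number of derivatives, and let $s_0=-j\ln\lambda$ with $j$ a sufficiently large constant. With probability tending to one, at $s=s_0$,}
\begin{equation}
U=f_1\left[\Phi^\Theta+O(\lambda^{-2})\right],\quad U_s=f_2\left[\Phi^\Theta+O(\lambda^{-2})\right] \label{eq:seed}
\end{equation}
\emph{on any fixed bounded set. Here $f_1$ and $f_2$ are numbers equal to $e^{s_0}(1+o(1))$, and $\Phi^\Theta\to\Phi$ in distribution, together with its derivatives.}
\medskip

Let $\phi$ solve the linearization of Eq.~(\ref{eq:GL}) with the same data and noise. With $z=t+\gamma^2/4-k^2$, the Green function of a mode is
\begin{equation}
G_k(t,t')=\pi e^{-\gamma(t-t')/2}\left[\Bi(z)\Ai(z')-\Ai(z)\Bi(z')\right].
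\end{equation}
The standard bounds on the Airy functions give
\begin{equation}
|G_k(t,t')|\le C\frac{\mathcal E(t-k^2)}{\mathcal E(t'-k^2)}\le C\frac{\mathcal E(t)}{\mathcal E(t')}, \label{eq:G}
\end{equation}
where $\ln\mathcal E(t)=\int_0^{\max(t,0)}(\sqrt{t'+\gamma^2/4}-\gamma/2)\,dt'$. A time derivative costs a factor $C(1+k+|t|^{1/2})$.

The growing part of $\phi_{\mathbf k}$ is $\beta_{\mathbf k}e^{-\gamma t/2}\Bi(z)$. In terms of $y(t)=e^{\gamma t/2}\Ai(t+\gamma^2/4)$ and $\tilde y=y'-\gamma y$,
\begin{equation}
\beta_0=\pi\left[y\,\partial_t\phi_0-\tilde y\phi_0\right]_{t_0}+\pi\int_{t_0}^\infty y\,\zeta_0\,dt .
\end{equation}
Shifting time by $k^2$ gives $\langle|\beta_{\mathbf k}|^2\rangle=e^{\gamma k^2}\mathcal B(t_0-k^2)$, with
\begin{equation}
\mathcal B(t)=\pi^2\Theta\left[y^2+\frac{\tilde y^2}{|t|}+2\gamma\int_t^\infty y^2dt'\right].
\end{equation}
Since $\tilde y'=ty$, we find $\mathcal B'=\pi^2\Theta\tilde y^2/t^2$, so $0\le\mathcal B'/\mathcal B\le1/|t|$ for $t\le-1$. Also $\mathcal B(-1)$ is of order $\Theta$, uniformly for bounded $\gamma$. Consequently $\mathcal B(t_0)=\Theta^{1+o(1)}$ and
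\begin{equation}
(1+k^2)^{-1}\le\mathcal B(t_0-k^2)/\mathcal B(t_0)\le1 . \label{eq:flat}
\end{equation}
We define $\lambda$ as the large root of
\begin{equation}
\mathcal B(t_0)\,e^{-\gamma\lambda^2}\Bi(\lambda^2+\gamma^2/4)^2=8\pi\lambda^3, \label{eq:lambda}
\end{equation}
which gives $\lambda^3=\frac34\Lambda(1+o(1))$.

For $t_1/2\le t\le t_1$, keep only the growing parts of the modes with $k^2\le t_1/4$. The remainders of these modes have variance at most $\Theta^{1-o(1)}$. By Eq.~(\ref{eq:G}), the other modes have variance at most $\Theta^{1-o(1)}\mathcal E(t-t_1/4)^2$. Both contributions are smaller than the retained field by a positive power of $\Theta$, even after differentiation and summation over $\mathbf k$.

Let $\lambda\Phi^\Theta$ be the retained field at $t_1$. We use Eq.~(\ref{eq:flat}) and $\Bi'(z)/\Bi(z)=\sqrt z+O(1/z)$. The spectrum, divided by its value at $k=0$, is asymptotic to $e^{-2\lambda k^2}=e^{-k^2\ell^2/2}$ for bounded $k\ell$, and is everywhere below $e^{-\lambda k^2/C}$. Equation~(\ref{eq:lambda}) normalizes the limiting variance to one. All spectral moments converge, so $\Phi^\Theta\to\Phi$ in distribution with derivatives. Going back from $s=0$ to $s_0$ multiplies each mode by a common factor $e^{s_0}(1+o(1))$ and by $\exp[O(k^2|s_0|/\lambda^2)]$, and the same holds for its $s$ derivative. Under the above spectral bound, the second factor produces a root mean square relative error $O(\lambda^{-3}\ln\lambda)$. This proves Eq.~(\ref{eq:seed}) for the linear field.

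It remains to bound $\psi-\phi$. Let $\|\cdot\|$ now be the Sobolev norm $H^m$ on the periodic cell, with $m\ge2$, and let $\chi(t)=\mathcal E(t)/\mathcal E(t_1)$. Apply Markov's inequality to the time integrals of $\|\phi\|/\chi$ and of the modulus of its derivative. With probability tending to one, this gives $\|\phi\|\le\Theta^{-o(1)}\chi$ for all $t\le t_1/2$, and $\|\phi\|\le\lambda^C\chi$ for all $t_1/2\le t\le t_1$. While $\|\psi\|\le1$, Duhamel's formula and Eq.~(\ref{eq:G}) give
\begin{equation}
\frac{\|\psi-\phi\|}{\chi(t)}\le C\int_{t_0}^t\frac{(\|\phi\|+\|\psi-\phi\|)^3}{\chi(t')}\,dt' .
\end{equation}
For $t\le t_1/2$, $\chi$ is bounded by a positive power of $\Theta$, and up to $s_0$ it is at most $2\lambda^{-j}$. A continuity argument then bounds the left side by $\lambda^{C-2j}$, with $C$ independent of $j$. Taking a time derivative and rescaling to $\mathbf X$ cost fixed powers of $\lambda$. Choosing $j$ large proves (D).

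By Skorokhod's representation theorem we may assume that $\Phi^\Theta\to\Phi$ almost surely. The zeros of $\Phi$ are almost surely simple, have $\eta<1$, and avoid the boundary of $\mathcal D$. Statements (D) and (A) give $U\to\Phi/(1+|\Phi|^2/8)$ at $s=0$, with derivatives. Hence $N(t_1)=Z_1$.

To compute densities we use the Kac-Rice formula \cite{AW,Stecconi}. It states that the density of zeros of a smooth nondegenerate random field $H$ is the probability density of $H$ at $0$ times the mean absolute Jacobian conditioned on $H=0$. With $H_\pm=(H_x\mp iH_y)/\sqrt2$, the Jacobian is $\frac12(|H_+|^2-|H_-|^2)$.

For $\Phi$ itself, $|\Phi_\pm|^2$ are independent exponential variables of unit mean. This gives $\langle Z_1\rangle=|\mathcal D|/2\pi$, which is Eq.~(\ref{eq:nKZ}). The ratio $\big||\Phi_+|^2-|\Phi_-|^2\big|/(|\Phi_+|^2+|\Phi_-|^2)$ equals $2\eta/(1+\eta^2)$. It is uniform on $[0,1]$ and independent of its denominator, so weighting by the Jacobian gives it a linear density, as is known for optical vortices \cite{BerryDennis}. The fraction of zeros with $\eta>\eta_c$ is therefore
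\begin{equation}
P=1-\frac{4\eta_c^2}{(1+\eta_c^2)^2}\approx0.59. \label{eq:P}
\end{equation}

\emph{Finite $g$.} Here $B_1=\Phi$ and $d=1/(6+4g)$, so the zeros of $M_1$ are the solutions of Eq.~(\ref{eq:new}). By stationarity we may compute their density at the origin. Write
\begin{equation}
\Phi=e^{-|\mathbf X|^2/2}\,\Xi,\qquad \Xi=\sum_{j,k\ge0}\xi_{jk}\frac{x^jy^k}{\sqrt{j!k!}},
\end{equation}
with independent standard complex Gaussians $\xi_{jk}$. Put $\mathbf v=\nabla\Xi/\Xi$ and $h=4+2g$. Equation~(\ref{eq:new}) becomes
\begin{equation}
H\equiv\nabla^2\Xi/\Xi-2v_+v_--2h=0 .
\end{equation}
Let $\mathsf T$ be the traceless part of the Hessian of $\Xi$. On $H=0$, differentiation gives
\begin{equation}
\nabla H=(\nabla\nabla^2\Xi-2\mathsf T\mathbf v)/\Xi-4h\mathbf v .
\end{equation}
At the origin $\Xi$, $\nabla\Xi$, $\nabla^2\Xi$, $\mathsf T$ and $\nabla\nabla^2\Xi$ are independent. Their independent components have variances $1$, $1$, $4$, $1$ and $8$, respectively.

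Put $\varrho=|\Xi|^2$, $p_\pm=|v_\pm|^2$ and $w=v_+v_-$. Given $\Xi$ and $\mathbf v$, the density of $H$ at zero is $(\varrho/4\pi)e^{-\varrho|h+w|^2}$. Given also $H=0$, the derivatives $H_\pm$ are independent complex Gaussians with
\begin{equation}
\text{mean }-4hv_\pm,\qquad\text{variance }8(1+p_\mp)/\varrho. \label{eq:cond}
\end{equation}
This law is nondegenerate, so the new zeros are almost surely simple with $\eta<1$. Their density divided by $1/2\pi$ is
\begin{equation}
\nu=\frac14\int_v\int_0^\infty d\varrho\,\varrho^3e^{-\varrho D}\,\langle|I|\rangle . \label{eq:nu}
\end{equation}
Here $\int_v=\pi^{-2}\int d^2v_+d^2v_-$, $D=1+p_++p_-+|h+w|^2$, and $I=|H_+|^2-|H_-|^2$ is averaged with the law (\ref{eq:cond}).

Let $Z_2$ and $Z_3$ be the sums of the absolute charges of $B_2$ and $B_3$ over the zeros of $\Phi$ and of $M_1$ in $\mathcal D$. Statement (C) gives Eq.~(\ref{eq:factors}), and small circles around these points give Eq.~(\ref{eq:main}). Since $B_2$ has no other zeros or singularities, any excess of $N(t_2)$ over $Z_2$ consists of cancelling charges within a distance $o(\ell)$ of these points.

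To bound $\nu$ from below, use $\langle|I|\rangle\ge(16h^2-8/\varrho)|p_+-p_-|$, which follows from the mean of $I$. We change variables according to
\begin{equation}
\int_v|p_+-p_-|\,(\cdots)=\frac2\pi\int d^2w\int_{2|w|}^\infty d(p_++p_-)\,(\cdots).
\end{equation}
Integrating over $\varrho$ and $p_++p_-$ gives
\begin{equation}
\nu\ge\frac4\pi\int d^2w\left(\frac{4h^2}{D_0^3}-\frac1{D_0^2}\right), \label{eq:lower}
\end{equation}
where $D_0=1+2|w|+|h+w|^2$. The inequalities $-2\,\re w\le2|w|\le h-1+|w|^2/(h-1)$ imply
\begin{equation}
2h+|w'|^2\le D_0\le2h+\frac{h}{h-1}|w'|^2,
\end{equation}
with $w'=w+h-1$. The first term of Eq.~(\ref{eq:lower}) thus lies between $2-2/h$ and $2$, and the subtracted term is at most $2/h$. Hence $\nu\ge2-4/h$, which is the lower bound in Eq.~(\ref{eq:nubounds}).

For the upper bound, expand $I$ about the means (\ref{eq:cond}):
\begin{align}
\langle|I|\rangle\le{}&16h^2|p_+-p_-|+8(2+p_++p_-)/\varrho\nonumber\\
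&+Ch\sqrt{(p_++p_-+2|w|^2)/\varrho}\,.
\end{align}
The first term contributes at most $2$ to $\nu$. Since $D\ge2h$ and $|w|^2\le2h^2+2D\le ChD$, the others contribute at most $C\sqrt h\int_vD^{-2}$. Completing the square in $v_-$ gives
\begin{equation}
\int_vD^{-2}=\int_0^\infty\frac{dp_+}{(1+p_+)^2+h^2}\le\frac{\pi}{2h}.
\end{equation}
This completes the proof of (i).

\emph{Infinite $g$.} Now $\kappa\to\infty$, and we examine each vortex separately. Center the coordinates at a zero of $\Phi^\Theta$, magnify them by $\sqrt\kappa$, and move the origin of $s$ to $\frac12\ln\kappa$. Since $\sqrt\kappa=O(\lambda)$, the error in Eq.~(\ref{eq:seed}) remains negligible. Statement (A) applies with $d=1$ and with $B_1$ equal to the linear part of $\Phi$ at its zero. Taking $q=1$, we have exactly
\begin{equation}
M_1=1-(1-\eta^2)\,\cL(Z^{-2}).
\end{equation}
Its only zeros are at
\begin{equation}
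x=0,\qquad y=\pm\sqrt{1-\eta^2}/\eta .
\end{equation}
At each of them $dM_1$ is a real multiple of $\eta\,dy+3i\,dx$. These satellites therefore have charge $-1$ and axis ratio $\eta/3$. The core has charge $3$ by (C), which gives five vortices at $t_2$.

At $t_3$ each satellite has charge $-3$, again by (C). Far from the core $M_1\to1$ and $M_2\to2$, so $B_3$ winds once along a large circle. The interior of this circle, with two small discs around the satellites removed, must then contain charge $7$. The absolute charges of the three regions add up to $13$. The magnified neighborhoods of different zeros of $\Phi$ are disjoint, and (ii) follows.

We close with a comparison to Ref.~\cite{AN}, which is suggestive and is not part of the proof. A bounce requires the friction to be small compared with the growth rate. Reading the quoted frequencies as angular frequencies, the growth rate in those simulations is at most about $1.6\,\mu\mathrm s^{-1}$. The two friction coefficients are about $0.09\,\mu\mathrm s^{-1}$ and $0.9\,\mu\mathrm s^{-1}$, so only the smaller one allows pronounced bounces. It is also the one for which more defects were found after fast quenches. Multiplication could contribute to that excess, although the simulated values of $\Lambda$ are too small for our asymptotic factors to apply quantitatively.

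\section{Conclusion}

We have shown that in the weakly damped, weak-noise GL dynamics of the buckling transition, the Gaussian KZ count describes the first bounce of the order parameter and fails at the second. Each vortex then triples its charge and new vortices appear, raising the density by a factor of at least four. At fixed friction in KZ units, one vortex becomes at least five and then at least thirteen. These factors do not depend on the GL coefficients or on the six-fold anisotropy. A description by freeze-out followed by monotonic coarsening misses this stage.

The proof concerns the field equation (\ref{eq:GL}) and a fixed number of bounces, and its small parameter decreases only logarithmically with temperature. It does not show whether the vortex number keeps growing over further bounces, or how many of the new vortices survive coarsening. The predicted structure is specific enough to be sought in simulations of individual ions: one oscillation after buckling, an elliptical vortex should show a triply wound core with two opposite vortices on its long axis.

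\end{document}
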